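\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cO}{\mathcal O}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\pr}{\mathbb P^1}
\newcommand{\un}{\underline}
\newcommand{\md}{\underline d}
\newcommand{\mc}{\underline c}
\newcommand{\tgb}{\overline{\rm t}_g}
\newcommand{\PX}{\overline{P^{g-1}_X}}
\newcommand{\Ag}{\overline A^{\rm mod}_g}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title{Abel curves and the Torelli theorem for stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

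\begin{abstract}
We give a short proof, in every characteristic, of the theorem of Caporaso and Viviani describing the fibers of the compactified Torelli morphism. We recover the Abel curves of a singular stable curve from its theta divisor, and read C1-equivalence off their points at infinity. The converse is reduced by continuity to cycles of smooth curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem and results}

A smooth projective curve is determined by its principally polarized Jacobian. A stable curve $X$ of genus $g$ has an analogous invariant, the stable semi-abelic pair $(J(X)\curvearrowright\PX,\Theta(X))$, formed by its generalized Jacobian, its compactified Jacobian of degree $g-1$, and its theta divisor. Alexeev \cite{Ale02,Ale04} proved that this invariant defines a morphism
$$
\tgb:\overline M_g\longrightarrow\Ag
$$
extending the Torelli map. The extension is no longer injective.

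\medskip
\noindent{\it Context.}
The fibers of $\tgb$ were determined by Caporaso and Viviani \cite{CV11}. For a curve without separating nodes, the pair remembers exactly the normalization, the points lying over the nodes, and a certain partition of these points. Curves with the same such data are called C1-equivalent.

In one direction, the proof in \cite{CV11} recovers the dual graph up to cyclic equivalence, using the results on posets of orientations in \cite{CV10}. It then recovers the normalization by the classical Torelli theorem, and the gluing points by induction on the number of nodes. In the other direction it translates C1-equivalence into a second relation, T-equivalence, and applies the description of the pair by Delaunay decompositions, biextensions and Deligne symbols.

Abreu, Pacini and Pagani \cite{APP26} recently gave another proof of the first direction, in characteristic zero, together with a functorial refinement. They compute the branch locus of the Gauss map to obtain the nonlinear components of the canonical model. The linear components need a separate inductive analysis, and a last step leads from the canonical model back to the curve.

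\medskip
\noindent{\it The main result.}
We prove both directions of the theorem of \cite{CV11}, for all stable curves and in every characteristic; see Theorem~\ref{main}. None of the tools just listed is needed, except that the classical Torelli theorem is quoted for smooth curves. Our other inputs are the basic description of Alexeev's pair and standard properties of moduli of pointed curves. They are stated in Subsection~\ref{prel}.

The idea is to recover, for each component $C_v$ of the normalization, its \emph{Abel curve} $\{\cO_X(x-x_0):x\in C_v\}\subset J(X)$. This one object carries the component, its gluing points (where it goes to infinity), and their partition (the directions in which it does so). Hence there is no graph to reconstruct, and there are no isomorphisms coming from different nodes to reconcile.

To see how this works, let $X$ be obtained from a smooth curve $Y$ of genus $\gamma\geq2$ by gluing $p$ to $q$. In $\Pic^\gamma Y$ consider the two translates $W_{\gamma-1}+p$ and $W_{\gamma-1}+q$ of the theta divisor, where $W_n$ is the locus of effective classes of degree $n$. They are the limits of $\Theta(X)$ at the two ends of the torus $\Gm\subset J(X)$. Their intersection consists of $W=W_{\gamma-2}+p+q$ and its image under Serre duality. The translations moving $W$ into $W_{\gamma-1}+q$ form the curve $Y-p$. We show that the same argument works at a branch of any node of a reducible curve, unless the Abel curve sought is a subgroup. That case is settled by counting.

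\medskip
\noindent{\it Sources of the arguments.}
The splitting of an intersection of two theta translates is the basis of Weil's proof of the Torelli theorem \cite{Wei57}. Recovering one $W_n$ as the set of translations moving another into $W_{\gamma-1}$ is also classical; see Martens \cite{Mar63}. Equation (\ref{linear}) below, the two loci attached to it, and the use of the components of theta to count the nodes of a C1-set come from \cite[\S4.2]{CV11}. The description of C1-equivalence by rearranging cycles is in \cite[\S2.3]{CV11}. The need to recover the factors of $J(X)$ intrinsically when there are separating nodes was pointed out in \cite{APP26}. The model for degenerations of torus rank one is Mumford's \cite{Mum83}. What we use from these sources is proved here.

\medskip
\noindent{\it Overview of the paper.}
Section~\ref{statement} states the theorem. Section~\ref{abelsec} contains three lemmas on theta divisors and a version of the theorem in terms of Abel curves. Section~\ref{proofsec} contains the proofs; its central point is Proposition~\ref{key}.

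\subsection{Preliminaries}\label{prel}

The ground field is algebraically closed. Curves are reduced, projective and nodal, and genus means arithmetic genus. The normalization of a curve $X$ is $\nu:X^\nu=\coprod_vC_v\to X$, where $v$ runs over the vertices of the dual graph and $C_v$ has genus $g_v$. A \emph{branch} is a point of $X^\nu$ over a node, and $\val(v)$ is the number of branches on $C_v$. For a set $F$ of nodes, $Y_F$ is the normalization of $X$ at $F$, and $G_F:=\nu^{-1}(F)$.

We write $J(Y)=\Pic^{\un0}Y$, and $\un v$ for the multidegree equal to $1$ at $v$ and $0$ elsewhere. A \emph{divisor of multidegree $\md$} on a curve will always be effective and supported at smooth points. For $\md\ge0$ these divisors form an irreducible family.

A multidegree $\md$ on a connected curve $Y$ is \emph{stable} if, for $L\in\Pic^{\md}Y$, we have $\chi(L)=0$ and $\chi(L_{|Z})\geq1$ for every nonempty proper subcurve $Z$. On a disconnected curve we require this on each connected component. We set
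$$
\Theta_{\md}(Y):=\{L\in\Pic^{\md}Y:\ h^0(L)>0\}.
$$
For the following see \cite[\S\S3, 5]{Ale04} and \cite[\S\S1.3, 4]{Cap09}.

\begin{fact}\label{alexeev}
\begin{enumerate}[(i)]
\item The stable multidegrees on $Y$ are those of the form $d_v=g_v-1+(\text{number of edges leaving }v)$, for an orientation of the dual graph that is strongly connected on each connected component. They exist if and only if $Y$ has no separating node.
\item Let $X$ be stable of genus $g$. Then $\PX$ is a seminormal projective variety of pure dimension $g$, and $\Theta(X)$ is a reduced Cartier divisor. The $J(X)$-orbits are the varieties $\Pic^{\md}Y_F$ with $\md$ stable, on which $J(X)$ acts by pull-back and tensor product. The divisor $\Theta(X)$ meets such an orbit in the proper subset $\Theta_{\md}(Y_F)$.
\item The map $\tgb$ is a morphism to a separated space, and two curves have the same image if and only if their pairs are isomorphic.
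\end{enumerate}
\end{fact}

Here an isomorphism of pairs is an isomorphism of the groups together with an equivariant isomorphism of the varieties that preserves the theta divisors.

\begin{fact}\label{classical}
\begin{enumerate}[(i)]
\item Smooth curves with isomorphic principally polarized Jacobians are isomorphic \cite{Wei57}.
\item The stacks $\overline{\mathcal M}_{g,n}$ are irreducible, with the smooth curves dense. Gluing marked points defines morphisms between them, and forgetting a marked point defines a flat morphism \cite{DM69,Knu83}.
\end{enumerate}
\end{fact}

\emph{Duality} is the map $L\mapsto L^*:=\omega_Y\otimes L^{-1}$. If $\chi(L)=0$, then $h^0(L^*)=h^0(L)$ and $\chi(L^*_{|Z})=\chi(L_{|Z^c})$, where $Z^c$ is the complementary subcurve. So duality preserves stability and theta divisors. In particular, if $Y$ has no separating node, then
\begin{equation}\label{positive}
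\deg_{C_v}\omega_Y>0\ \Longrightarrow\ d_v\geq1\text{ for some stable multidegree }\md\text{ on }Y.
\end{equation}

\section{Statement of the main theorem}\label{statement}

\subsection{Supports and C1-sets}\label{C1sets}

Let $X$ be connected and let $F$ be a set of nodes. Let $\Gamma(F)$ be the graph whose edges are the nodes in $F$ and whose vertices are the connected components of $Y_F$, and let $\gamma_F$ be the number of its vertices. The kernel $T_F$ of the surjection $J(X)\to J(Y_F)$ is a torus, and
\begin{equation}\label{dimT}
\dim T_F=b_1(\Gamma(F))=\#F-\gamma_F+1.
\end{equation}
It is generated by the tori $T_e$, $e\in F$, where $T_e$ rescales the gluing of a line bundle at $e$. Comparing (\ref{dimT}) for $F$ and for $F\cup\{e\}$ gives
\begin{equation}\label{closure}
T_e\subset T_F\iff e\in F\text{ or $e$ is a separating node of }Y_F.
\end{equation}
We call $F$ a \emph{support} if $Y_F$ has no separating node, that is, if $F=\{e:T_e\subset T_F\}$. Thus inclusion of supports is equivalent to inclusion of their tori. Every set of nodes lies in a smallest support, which has the same torus.

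Assume now that $X$ has no separating node, so that $T_e\cong\Gm$ for all $e$. A \emph{C1-set} is a support $S$ with $\dim T_S=1$. So the C1-sets are the classes of the relation $T_e=T_f$, and every support is a union of C1-sets. By (\ref{closure}), two distinct nodes lie in the same C1-set exactly when normalizing both disconnects $X$.

For a C1-set $S$, the connected graph $\Gamma(S)$ has $b_1=1$ and no separating edge, so it is a cycle. Choosing a direction on it, we write
\begin{equation}\label{cycle}
Y_S=Y_1\sqcup\dots\sqcup Y_h,\qquad G_S=\{p_1,q_1,\dots,p_h,q_h\},\qquad h=\#S,
\end{equation}
where $p_i,q_i\in Y_i$ and $q_i$ is glued to $p_{i+1}$, with indices modulo $h$. A connected curve of genus $0$ without separating nodes is $\pr$. Hence, if $X$ is stable, every $Y_i$ has positive genus.

\subsection{C1-equivalence}

\begin{defi}
Two connected curves $X$ and $X'$ without separating nodes are \emph{C1-equivalent} if there are a bijection $S\mapsto S'$ between their C1-sets and an isomorphism $X^\nu\to X'^\nu$ carrying each $G_S$ onto $G_{S'}$.

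For a stable curve $X$, let $\widetilde X$ be its normalization at the separating nodes. The \emph{blocks} of $X$ are the stabilizations of the connected components of $\widetilde X$ of positive genus.
\end{defi}

Stabilization contracts, one at a time, the smooth rational components meeting the rest of the curve in two points. So a block is a stable curve of genus at least $2$, a smooth curve of genus $1$, or the nodal cubic.

\begin{thm}[Caporaso--Viviani {\cite[Thm.~2.1.7]{CV11}}]\label{main}
Let $X$ and $X'$ be stable curves of genus $g\geq2$. Then $\tgb(X)=\tgb(X')$ if and only if there is a bijection between their blocks under which corresponding blocks are C1-equivalent.

In particular, if $X$ and $X'$ have no separating nodes, they have the same image if and only if they are C1-equivalent.
\end{thm}

\begin{remark}
The genus $0$ components of $\widetilde X$ are invisible to $\tgb$, as noted in \cite[\S5.2]{CV11}, and must be discarded in the statement. In genus $1$ there is nothing to prove, since a block is determined by its Jacobian.
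\end{remark}

\section{Abel curves: a second version of the theorem}\label{abelsec}

\subsection{Abel curves and theta divisors}

In this subsection $Y$ is a connected curve of genus $g_Y\ge1$ without separating nodes. For a smooth point $p$ of $Y$ lying on $C_v$, the \emph{Abel map} is the rational map
$$
C_v\dashrightarrow J(Y),\qquad x\mapsto\cO_Y(x-p).
$$
The closure of its image is the \emph{Abel curve} $A(Y,p)$. The first lemma is well known; compare \cite{CE07}.

\begin{lemma}\label{abel}
\begin{enumerate}[(i)]
\item If $N\in\Pic^{\un v}Y$ and $h^0(N)>0$, then $h^0(N)=1$ and $N=\cO_Y(x)$ for a smooth point $x$ of $Y$ on $C_v$.
\item The Abel map is birational onto its image. The points of $C_v$ where it is not regular are exactly the branches of nodes of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A nonzero section supported on a proper subcurve $Z$ would vanish at the points of $Z\cap Z^c$. There are at least two of them, while $\deg N_{|Z}\le1$. So every nonzero section has finitely many zeros, hence a single one, at a smooth point. If $h^0(N)\ge2$ this zero can be prescribed arbitrarily. Then $Y$ is smooth with a pencil of degree $1$, contradicting $g_Y\ge1$.

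(ii) As $h^0(\cO_Y(x))=1$, the Abel map is injective on smooth points, and so is its differential, the coboundary $H^0(\cO_Y(x)_{|x})\to H^1(\cO_Y)$. Suppose the map is regular at a branch $y$. Then the bundles $\cO_Y(x)$ extend to a family $N_x$ near $y$. By semicontinuity and (i), $h^0(N_x)=1$ for all $x$, so the sections vary algebraically with $x$. The section of $N_y$ therefore vanishes at the node under $y$, contradicting (i).
\end{proof}

The next lemma is due to Caporaso \cite[Thm.~3.1.2]{Cap09}, who built on \cite{Bea77}. A dimension count suffices to prove it.

\begin{lemma}\label{irr}
Let $\mc$ be stable. Then $\Theta_{\mc}(Y)$ is an irreducible divisor, and the bundles $\cO_Y(E)$, with $E$ a divisor of multidegree $\mc$, are dense in it. Its general member has no nonzero section vanishing at a node.
\end{lemma}

\begin{proof}
Let $L\in\Pic^{\mc}Y$ have a nonzero section $s$ vanishing at a node. Let $Z$ be a connected component of the support of $s$, of genus $g_Z$. Then $s$ gives a section of $L_{|Z}(-Z\cap Z^c)$ with finitely many zeros. Let $a$ be the degree of this bundle, and let $j$ be the number of nodes of $Z$ where $s$ vanishes. If $Z=Y$, then $a=g_Z-1$ and $j\geq1$. Otherwise $a+1-g_Z=-\chi(L_{|Z^c})\leq-1$. In both cases $a-j\leq g_Z-2$.

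On the normalization of $Z$ at those $j$ nodes, $2j$ zeros of the section are prescribed. So $L_{|Z}$ depends on $a-2j$ points and $j$ gluing constants, and lies in codimension at least $2$ in $\Pic Z$. As $J(Y)\to J(Z)$ is onto, such $L$ lie in codimension at least $2$.

Since $\chi(L)=0$, the locus $\Theta_{\mc}(Y)$ is locally cut out by one determinant. Hence the general point of each of its components has no section as above, and so has the form $\cO_Y(E)$. We have $\mc\geq0$ by Fact~\ref{alexeev}(i), so these bundles form a nonempty irreducible set, of dimension at most $g_Y-1$.
\end{proof}

\begin{lemma}\label{polar}
Let $\mc$ be stable. Let $N\in\Pic^{\un n}Y$, where either $\un n=\un0$, or $\un n=\un v$ and $c_v\geq1$. If $h^0(N(D))>0$ for every divisor $D$ of multidegree $\mc-\un n$, then $h^0(N)>0$.

In particular, no nontrivial element of $J(Y)$ preserves $\Theta_{\mc}(Y)$.
\end{lemma}

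\begin{proof}
Take a general divisor $E$ of multidegree $\mc$. Write $E=D$ in the first case, and $E=D+x$ with $x\in C_v$ in the second. As $\chi(N(D))=0$, there is a nonzero section $s$ of $\omega_Y\otimes N^{-1}(-D)$. Let $Z$ be its support. The sections of $\omega_Y\otimes N^{-1}$ supported on $Z$ form the space $V=H^0(Z,\omega_Z\otimes N^{-1})$.

The points of $D$ on $Z$ impose independent conditions on $V$. Indeed, each is a general point of a component on which $s$ is not identically zero, and $s$ vanishes at all the preceding ones. (There are finitely many subcurves, so $D$ can be taken general for all of them at once.) Hence $\dim V>\deg D_{|Z}$, and by Riemann--Roch
$$
h^0(Z,N)=\chi(N_{|Z})+\dim V>\chi(N(D)_{|Z}).
$$
If $Z=Y$ we are done. Otherwise stability gives $h^0(Z,N)\geq2$. Choose $0\neq u\in H^0(Z,N)$, vanishing at $x$ if $E=D+x$ and $x\in Z$. Then $us$ is a nonzero section of $\omega_Y(-E)$ vanishing on $Z^c$, hence at a node. But $\omega_Y(-E)$ is general in the theta divisor of the dual multidegree, so this contradicts Lemma~\ref{irr}.

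The last assertion follows because a line bundle of multidegree $\un0$ with a nonzero section is trivial.
\end{proof}

\subsection{Isomorphisms preserving the strata}

To prove the necessary condition we need the orbits of $\PX$, but not the way they fit together.

\begin{defi}
A \emph{stratum} of a connected curve $X$ is a $J(X)$-variety $\Pic^{\md}Y_F$, with $F$ a support and $\md$ stable, together with its subset $\Theta_{\md}(Y_F)$. An isomorphism of algebraic groups $\phi:J(X)\to J(X')$ is a \emph{$\theta$-isomorphism} if every stratum of either curve is isomorphic to a stratum of the other, equivariantly with respect to $\phi$.
\end{defi}

An isomorphism of pairs gives a $\theta$-isomorphism, by Fact~\ref{alexeev}(ii). If $\phi$ is a $\theta$-isomorphism then so is $-\phi$, by duality.

\begin{lemma}\label{factors}
A $\theta$-isomorphism $\phi$ induces an inclusion-preserving bijection $F\mapsto F'$ between the supports of $X$ and of $X'$, such that $\phi(T_F)=T_{F'}$. The connected components of positive genus of $Y_F$ and of $Y'_{F'}$ can be numbered $Y_1,\dots,Y_r$ and $Y'_1,\dots,Y'_r$ so that the induced map $J(Y_F)\to J(Y'_{F'})$ is a product of $\theta$-isomorphisms $J(Y_i)\to J(Y'_i)$.
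\end{lemma}

\begin{proof}
The first claim holds because $T_F$ is the stabilizer of any point of a stratum with support $F$. Such a stratum is a product $\prod_i\Pic^{\md_i}Y_i$, since a connected component $\pr$ contributes only $\cO(-1)$. By Lemma~\ref{irr} its theta divisor has $r$ irreducible components, one pulled back from each factor. By Lemma~\ref{polar} the stabilizer in $J(Y_F)$ of the $i$-th one is $\prod_{j\ne i}J(Y_j)$. So $\phi$ respects these subgroups, and hence their intersections $J(Y_i)$.

A product $\prod P_i$ of strata of the $Y_i$ is a stratum of $X$ whose support contains $F$. It is therefore isomorphic to a product $\prod P'_i$ of strata of the $Y'_i$, and by equivariance the isomorphism is a product of maps $P_i\to P'_i$. These preserve theta divisors, because that of $P_i$ is the set of points whose whole fiber lies in the theta divisor of the product. The same holds with $X$ and $X'$ exchanged.
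\end{proof}

We denote all these induced maps by $\phi$. We say that components $C_v$ of $X^\nu$ and $C'_w$ of $X'^\nu$ \emph{match} if there are an isomorphism $f:C_v\to C'_w$ and a sign $\epsilon=\pm1$ such that
\begin{equation}\label{match}
\phi\bigl(\cO_X(x-y)\bigr)=\cO_{X'}\bigl(f(x)-f(y)\bigr)^{\epsilon}\quad\text{for general }x,y\in C_v.
\end{equation}

\begin{thm}\label{second}
Let $X$ and $X'$ be singular stable curves without separating nodes, and let $\phi:J(X)\to J(X')$ be a $\theta$-isomorphism. There is a bijection between the components of $X^\nu$ and of $X'^\nu$ under which corresponding components match.
\end{thm}

\section{Proof of the main theorem}\label{proofsec}

In Subsections~\ref{count} and~\ref{recover}, $X$, $X'$ and $\phi$ are as in Theorem~\ref{second}, and primes denote objects attached to $X'$.

\subsection{Counting rational components}\label{count}

Let $F(v)$ be the smallest support containing the nodes with a branch on $C_v$. For a support $F$ put
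$$
R(F):=\{v:\ g_v=0,\ F(v)=F\}.
$$

\begin{lemma}\label{rational}
For every support $F$ we have $\#R(F)=\#R(F')\leq2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{factors}, $Y_F$ and $Y'_{F'}$ have equally many connected components of positive genus. For a C1-set this says $\#S=\#S'$. Hence $\#F=\#F'$ for every support, and $\gamma_F=\gamma_{F'}$ by (\ref{dimT}). So $Y_F$ and $Y'_{F'}$ also have equally many connected components of genus $0$. This number is the sum of $\#R(E)$ over the supports $E\subset F$, and the equality follows by induction on $\#F$.

Suppose $v\in R(F)$, and let $b=\dim T_F$. The torus $T_F$ is generated by the rescalings at the branches on $C_v$. Rescaling them all by one constant does not change a line bundle, so $b\leq\val(v)-1$. Also $\val(v)\geq3$ by stability. Now sum the quantity (valency $-\,2$) over the vertices of $\Gamma(F)$. The total is $2b-2$, no term is negative, and each element of $R(F)$ contributes at least $\max(1,b-1)$. Hence $\#R(F)\le2$.
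\end{proof}

\subsection{Recovering Abel curves from the theta divisor}\label{recover}

Fix a C1-set $S$, write $Y=Y_S$, and use the notation (\ref{cycle}). For a stable multidegree $\md$ on $X$, pull-back makes $P:=\Pic^{\md}X$ a torsor under $T_S\cong\Gm$ over
$$
Q:=\Pic^{\md}Y=\prod_{i=1}^hQ_i,\qquad Q_i:=\Pic^{\md_i}Y_i.
$$
Let $\widehat P\to Q$ be the associated $\pr$-bundle, obtained by adding two sections $Q_0$ and $Q_\infty$. For $M=(M_i)\in Q$ we have $\chi(M_i)=1$, because these numbers are positive by stability and their sum is $h$. For a smooth point $y$ of $Y_i$ set
$$
\Theta_y:=\{M_i\in Q_i:\ h^0(M_i(-y))>0\},
$$
and define
$$
\Delta_0:=\{M:\ M_i\in\Theta_{p_i}\text{ for some }i\},\qquad
\Delta_\infty:=\{M:\ M_i\in\Theta_{q_i}\text{ for some }i\}.
$$

\begin{lemma}\label{graph}
\begin{enumerate}[(i)]
\item The open set $Q\smallsetminus(\Delta_0\cup\Delta_\infty)$ is nonempty, and exactly one point of $\Theta_{\md}(X)$ lies over each of its points.
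\item The closure of $\Theta_{\md}(X)$ in $\widehat P$ meets $Q_0$ in $\Delta_0$ and $Q_\infty$ in $\Delta_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
If some $h^0(M_i)\geq2$, then $M\in\Delta_0\cap\Delta_\infty$ and $h^0(M)>h$, so every $L\in P$ over $M$ has a nonzero section.

On the open set where all $h^0(M_i)=1$, choose locally generators $s_i\in H^0(M_i)$ and trivializations of the fibers of $M$ at the points of $G_S$. A bundle $L$ over $M$ is given by gluing constants $t_i$, and $t=\prod t_i$ is a coordinate on the fiber of $P$. The section $(a_is_i)_i$ descends to $L$ when $a_{i+1}s_{i+1}(p_{i+1})=t_ia_is_i(q_i)$ for all $i$. Taking the determinant of this system, we find that $h^0(L)>0$ if and only if
\begin{equation}\label{linear}
\prod_is_i(p_i)=t\prod_is_i(q_i).
\end{equation}
So $\Theta_{\md}(X)$ contains the fibers over $\Delta_0\cap\Delta_\infty$. Over the rest of $Q$ its closure is a section of $\widehat P$, equal to $0$ exactly on $\Delta_0$ and to $\infty$ exactly on $\Delta_\infty$. Finally, if $\Delta_0\cup\Delta_\infty=Q$, then $\Theta_{\md}(X)$ is $T_S$-invariant, contradicting Lemma~\ref{polar}.
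\end{proof}

Choose a $\phi$-equivariant isomorphism of strata $\Phi:P\to P'=\Pic^{\md'}X'$. Number the components of $Y'=Y'_{S'}$ as in Lemma~\ref{factors}; their cyclic order will play no role. Then $\Phi$ descends to a product of isomorphisms $Q_i\to Q'_i$, all denoted by $\Phi$. The automorphisms of $\Gm$ are $t\mapsto t^{\pm1}$, so $\Phi$ also extends to $\widehat P\to\widehat P'$. By Lemma~\ref{graph}(ii) it carries the unordered pair $\{\Delta_0,\Delta_\infty\}$ to $\{\Delta'_0,\Delta'_\infty\}$. The set $\Theta_{p_i}$ consists of the points of $Q_i$ whose whole fiber lies in $\Delta_0$, and similarly for $\Theta_{q_i}$. Hence $\Phi$ carries $\{\Theta_{p_i},\Theta_{q_i}\}$ to $\{\Theta_{p'_i},\Theta_{q'_i}\}$, in the corresponding order.

We are free to make the following two changes.
\begin{enumerate}
\item[(R)] Reverse the direction of the cycle $\Gamma(S')$. This exchanges the names $p'_i$ and $q'_i$ for all $i$.
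\item[(D)] Compose $\Phi$ with duality on $X'$. This replaces $\phi$ by $-\phi$, which does not affect matching. On $Q'_i$ it acts by $M\mapsto M^\dagger:=\omega_{Y'_i}(p'_i+q'_i)\otimes M^{-1}$.
\end{enumerate}
By Riemann--Roch,
\begin{equation}\label{dual}
h^0(M^\dagger(-q'_i))=h^0(M(-p'_i)),\qquad h^0(M^\dagger(-p'_i-q'_i))=h^0(M)-1.
\end{equation}
In particular, each of (R) and (D) exchanges $\Delta'_0$ and $\Delta'_\infty$.

\begin{prop}\label{key}
Every component $C_v$ of $X^\nu$ matches some component of $X'^\nu$.
\end{prop}

\begin{proof}
Pick a branch $p$ on $C_v$, and choose $S$ and the notation (\ref{cycle}) so that $p=p_1$. Write $q=q_1$, $p'=p'_1$ and $q'=q'_1$. We first find the Abel curve in $J(Y_1)$, and then lift it to $J(X)$.

\step1 {\it We can choose $\md$ with $d_v\geq1$ so that, after applying {\rm(R)} and {\rm(D)} if necessary,}
\begin{equation}\label{goal}
\Phi(\Theta_p)=\Theta_{p'},\qquad\phi\bigl(A(Y_1,p)\bigr)=A(Y'_1,p').
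\end{equation}

Suppose first that $\deg_{C_v}\omega_{Y_1}>0$. By (\ref{positive}) there is a stable multidegree $\mc$ on $Y_1$ with $c_v\geq1$. Take strongly connected orientations for all the $Y_i$, the first one inducing $\mc$, and direct the edges of $S$ from $q_i$ to $p_{i+1}$. The result is strongly connected. It gives a stable $\md$ on $X$ whose restriction to $Y_1$ is $\mc$ plus the multidegree of $q$. Consider the irreducible set
$$
W:=\{\cO_{Y_1}(D+p+q):\ D\text{ a divisor of multidegree }\mc-\un v\}\subset\Theta_p\cap\Theta_q.
$$
For $a\in J(Y_1)$, Lemmas~\ref{polar} and~\ref{abel}(i) applied to $N=a(p)$ give
\begin{equation}\label{translate}
a\otimes W\subset\Theta_q\ \Longrightarrow\ a\in A(Y_1,p).
\end{equation}
On the other side, $\Phi(W)$ lies in
$$
\Theta_{p'}\cap\Theta_{q'}=\{M:\ h^0(M(-p'-q'))>0\}\cup\{M:\ h^0(M)\geq2\}.
$$
Being irreducible, it lies in one of these two closed sets. By (D) and (\ref{dual}) we may assume that it lies in the first. By (R) we may then assume that $\Phi(\Theta_p)=\Theta_{p'}$ and $\Phi(\Theta_q)=\Theta_{q'}$.

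For every smooth point $x'$ of $Y'_1$ on the component of $p'$ we now have $\cO(x'-p')\otimes\Phi(W)\subset\Theta_{q'}$. By (\ref{translate}), $A(Y'_1,p')\subset\phi(A(Y_1,p))$. Both are irreducible closed curves, so (\ref{goal}) holds.

Suppose next that $\deg_{C_v}\omega_{Y_1}\leq0$. Take any stable $\md$ with $d_v\geq1$, using (\ref{positive}) on $X$. We will show that $A(Y_1,p)$ is a subgroup and that the second equality in (\ref{goal}) holds after (R). The first can then be arranged by (D), since a subgroup is preserved by $-1$. As $Y_1$ has positive genus and no separating node, there are two cases.

(a) {\it $Y_1=C_v$ is smooth of genus $1$.} Then $J(Y'_1)$ is an elliptic curve, so $Y'_1$ is smooth of genus $1$. Both Abel curves are the whole Jacobian.

(b) {\it $C_v$ is rational and carries exactly two branches of nodes of $Y_1$.} Put $F=F(v)$. The torus $T_F/T_S\subset J(Y_1)$ is generated by the rescalings at those two branches, so it has dimension at most $1$. It contains $A(Y_1,p)$, because $C_v\cong\pr$ is a connected component of $Y_F$. Hence $A(Y_1,p)=T_F/T_S$ and $\dim T_F=2$.

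By Lemma~\ref{rational} there exists $w\in R(F')$. The graph $\Gamma(F')$ has $b_1=2$ and no separating edge. So it consists of three paths joining two vertices, or of two closed paths through one vertex, and these paths are the C1-sets contained in $F'$. The vertex $w$ has valency at least $3$, so it lies on all of them. Thus $C'_w$ carries a branch $y\in G_{S'}$. The Abel curve of $C'_w$ in $J(Y')$ based at $y$ lies in $T_{F'}/T_{S'}$, as before. It is therefore equal to $T_{F'}/T_{S'}=\phi(A(Y_1,p))\subset J(Y'_1)$. It follows that $y\in Y'_1$, and after (R) we have $y=p'$.

\step2 {\it $C_v$ matches the component $C'_w$ containing $p'$.}

By (\ref{goal}) and Lemma~\ref{abel}(ii) there is an isomorphism $f:C_v\to C'_w$ such that $\phi(\cO_Y(x-p))=\cO_{Y'}(f(x)-p')$ for general $x$. Fix a general divisor $D$ of multidegree $\md-\un v$ on $X$, and put
$$
N:=\Phi\bigl(\cO_Y(D+p)\bigr)(-p').
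$$
For general $x\in C_v$, equivariance gives $\Phi(\cO_Y(D+x))=N(f(x))$. The bundle $\cO_X(D+x)$ is general in $\Theta_{\md}(X)$, by Lemma~\ref{irr}. So $\cO_Y(D+x)\notin\Delta_0\cup\Delta_\infty$ by Lemma~\ref{graph}(i), and hence
\begin{equation}\label{outside}
N(f(x))\notin\Delta'_0\cup\Delta'_\infty.
\end{equation}

The bundle $N$ has a nonzero section on $Y'_1$, because $\Phi(\Theta_p)=\Theta_{p'}$. It has one on every other $Y'_i$, because its Euler characteristic there is $1$. By (\ref{outside}), none of these sections vanishes at a point of $G_{S'}$. They therefore glue to a section of a line bundle $L'$ on $X'$ pulling back to $N$, and $L'$ does not depend on $x$.

Now $L'(f(x))$ and $\Phi(\cO_X(D+x))$ are two points of $\Theta_{\md'}(X')$ over $N(f(x))$. By (\ref{outside}) and Lemma~\ref{graph}(i) they are equal. Comparing this equality for two general points $x$ and $y$ gives (\ref{match}).
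\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
By Proposition~\ref{key} for $\phi$ and its inverse, every component of either normalization matches a component of the other. We claim that any $f$ as in (\ref{match}) satisfies
\begin{equation}\label{marks}
f(G_S\cap C_v)=G_{S'}\cap C'_w\quad\text{for every C1-set }S.
\end{equation}
Indeed, by Lemma~\ref{abel}(ii), $G_S\cap C_v$ is the set of points where the Abel map to $J(X)$ is not regular, but its composite with $J(X)\to J(X)/T_S=J(Y_S)$ is. This description is unaffected by signs and translations, and $\phi(T_S)=T_{S'}$.

If $g_v>0$ and $C_v$ matches $C'_w$, then $C'_w$ is the only component of $X'^\nu$ on which the pull-back of $\phi(\cO_X(x-y))$ varies with $x$ and $y$. So matching is a bijection on components of positive genus.

If $g_v=0$, then (\ref{marks}) shows that $v\in R(F)$ can only match elements of $R(F')$, and conversely. By Lemma~\ref{rational} these sets have the same cardinality, at most $2$. A relation between two such sets in which every element has a partner contains a bijection.
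\end{proof}

\subsection{Proof of the necessary condition}

Let $X$ and $X'$ be any stable curves with $\tgb(X)=\tgb(X')$, so that there is a $\theta$-isomorphism $J(X)\to J(X')$. Apply Lemma~\ref{factors} to the smallest support, which is the set of separating nodes. It pairs off the connected components of positive genus of $\widetilde X$ and $\widetilde{X'}$, with a $\theta$-isomorphism for each pair.

Stabilizing such a component changes neither its Jacobian nor its strata. Indeed, let $E\cong\pr$ meet the rest of the curve in two nodes. A support contains both of them or neither. In the first case $E$ is a connected component of the partial normalization and contributes nothing. In the second, a strongly connected orientation has one edge entering $E$ and one leaving it, so stable multidegrees have degree $0$ on $E$. Pull-back along the contraction of $E$ then identifies the stable multidegrees, the line bundles and their sections.

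We thus have a $\theta$-isomorphism $J(B)\to J(B')$ for each pair of corresponding blocks. If they have genus $1$, then $B\cong B'$. Otherwise, note that a block is smooth exactly when its Jacobian is complete. If $B$ and $B'$ are smooth, they are isomorphic by Fact~\ref{classical}(i). If they are singular, the maps $f$ given by Theorem~\ref{second} form an isomorphism $B^\nu\to B'^\nu$, which is a C1-equivalence by (\ref{marks}). \qed

\subsection{Proof of the sufficient condition}

Since $\Ag$ is separated, two families of stable curves over the same base have the same Torelli images everywhere as soon as they do over a dense open set. We use this twice.

\begin{prop}\label{rearrange}
Let $X$ and $X'$ be obtained by joining the same stable two-pointed curves $(Y_i;p_i,q_i)$, $1\leq i\leq h$, into a cycle, in any two orders and with any directions for the $Y_i$. Then $\tgb(X)=\tgb(X')$.
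\end{prop}

\begin{proof}
Let $g_i\geq1$ be the genus of $Y_i$. The two gluings give families over $\prod\overline{\mathcal M}_{g_i,2}$, so we may assume that all the $Y_i$ are smooth. Then the nodes of $X$ form a single C1-set, and we use the notation of Lemma~\ref{graph}. The variety $\PX$ has two orbits: $P$, of multidegree $\md=(g_1,\dots,g_h)$, and a torsor under $J(Y)$. We show that the pair is determined by $(Q,\Delta_0,\Delta_\infty)$.

Define $\psi:Q\to Q'$ to be $M_i\mapsto\omega_{Y_i}(p_i+q_i)\otimes M_i^{-1}$ on the factors whose direction differs in $X$ and $X'$, and the identity on the others. By (\ref{dual}), $\psi(\Delta_0)=\Delta'_0$ and $\psi(\Delta_\infty)=\Delta'_\infty$.

The sets $\Theta_{p_i}$ and $\Theta_{q_i}$ are now distinct translates of the classical theta divisor of $Y_i$. Away from their intersection, $s_i(p_i)$ and $s_i(q_i)$ are their usual determinantal equations, which are reduced. So by (\ref{linear}), $\Theta_{\md}(X)$ is the closure of a rational section of $P\to Q$ with divisor $\Delta_0-\Delta_\infty$. A $\Gm$-torsor with a rational section is determined by the divisor of that section. Hence $\psi$ lifts to an isomorphism of $\Gm$-torsors $\Psi:P\to P'$ preserving the theta divisors.

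Choose corresponding origins in $P$ and $P'$. Then $\Psi(a+b)-\Psi(a)-\Psi(b)$ takes values in $\Gm$ and factors through the complete variety $Q\times Q$, so it is trivial. Thus $\Psi$ is equivariant for an isomorphism $J(X)\cong J(X')$. It extends to $\widehat P\to\widehat P'$.

It remains to descend $\Psi$ to $\PX$. Both $\widehat P$ and the normalization of $\PX$ are normal complete $J(X)$-varieties with dense orbit $P$ and no orbit of codimension at least $2$. They coincide, since the indeterminacy loci of the birational maps between them are invariant and have codimension at least $2$. The sections $Q_0$ and $Q_\infty$ map isomorphically onto the closed orbit, as all three are $J(Y)$-torsors. By seminormality, $\PX$ is obtained from $\widehat P$ by gluing $Q_0$ to $Q_\infty$ along a translation.

The preimage of $\Theta(X)$ in $\widehat P$ is a divisor containing neither section, so it is the closure of $\Theta_{\md}(X)$. By Lemma~\ref{graph}(ii), the gluing translation carries $\Delta_0$ to $\Delta_\infty$. By Lemma~\ref{polar}, applied to each factor, only one translation does so. The same holds for $X'$. Hence $\Psi$ respects the gluings and descends to an isomorphism of pairs.
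\end{proof}

We call the passage from $X$ to $X'$ in Proposition~\ref{rearrange} a \emph{rearrangement}. The rest of the proof has three steps.

\step1 {\it C1-equivalent blocks $B$ and $B'$ differ by a sequence of rearrangements.}

In genus $1$ they are isomorphic, so assume the genus is at least $2$. Identify the normalizations so that $G_S=G_{S'}$ for all $S$. Fix $S$, with notation (\ref{cycle}) for $B$. If $U\neq S$ is a C1-set, the image of $T_U$ in $\prod J(Y_i)$ is nontrivial, and it lies in $J(Y_i)$ whenever a node of $U$ lies on $Y_i$. So all the nodes of $U$ lie on one $Y_i$.

It follows that the partition of the $C_v$ among the $Y_i$ is generated by the relation of meeting a common $G_U$ with $U\ne S$. This partition is therefore the same for $B$ and $B'$, and so are the pairs $\{p_i,q_i\}$. Hence regluing the points of $G_S$ in $B$ as they are glued in $B'$ is a rearrangement.

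This does not change the C1-sets. Indeed $S$ remains one, and two nodes outside $S$ disconnect the curve exactly when they lie on the same $Y_i$ and disconnect $Y_i/(p_i=q_i)$. So we can treat the C1-sets one after another.

\step2 {\it Stable curves $X$ and $X'$ with isomorphic blocks have the same image.}

The curve $X$ is obtained by gluing along a tree the connected components of $\widetilde X$, viewed as stable pointed curves. Letting these vary gives a family over a product $\mathcal M$ of stacks $\overline{\mathcal M}_{g_j,n_j}$. Forget the factors of genus $0$ and the marked points, keeping one point in genus $1$. This gives a flat morphism from $\mathcal M$ to the product $\mathcal B$ of the moduli stacks of the blocks. In the same way $X'$ gives $\mathcal M'\to\mathcal B$.

The automorphisms of a block of genus $1$ are transitive on its smooth points, so $(X,X')$ comes from a point of $\mathcal M\times_{\mathcal B}\mathcal M'$. This stack is flat over $\mathcal B$, so the open set where all blocks are smooth is dense in it. There both curves are of compact type. By Fact~\ref{alexeev}(ii), both pairs are then the product of the pairs of the blocks. So the two images agree on a dense open set, and hence everywhere.

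\step3 {\it Conclusion.}

Suppose that the blocks of $X$ and $X'$ are C1-equivalent in pairs. Join the blocks of $X$ into a chain at smooth points, obtaining a stable curve $X_0$. A rearrangement of a block is also a rearrangement of $X_0$, the rest of the chain being carried along by the $Y_i$ to which it is attached. By Step~1, a sequence of rearrangements turns $X_0$ into a stable curve $X'_0$ with the same blocks as $X'$. By Step~2 and Proposition~\ref{rearrange},
$$
\tgb(X)=\tgb(X_0)=\tgb(X'_0)=\tgb(X').
$$
This completes the proof of Theorem~\ref{main}. \qed

\end{document}
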